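\documentclass[a4paper,11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\DeclareMathOperator{\Vol}{Vol}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathcal{N}}
\newtheorem{theoremin}{Theorem}
\newtheorem{remarkin}{Remark}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]

\title{On final time conditions to extend Ricci flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove extension theorems for the Ricci flow whose hypotheses involve only the limit metric at the final time, and only on the set where the flow stays smooth. In every dimension, a closed Ricci flow extends if this metric is close to the pullback of a continuous metric on a closed manifold of the same dimension. In particular, almost everywhere convergence to a continuous Riemannian metric implies smooth convergence. We also show that an upper bound for the scalar curvature of the limit metric alone gives a codimension four estimate.
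\end{abstract}

\section{Introduction}

Let $X^m$ be a closed connected manifold, and let $\{(X,g(t)),\,0\le t<T<\infty\}$ be a solution of the Ricci flow
\begin{align*}
 \frac{\partial}{\partial t}g(t)=-2Ric .
\end{align*}
We call $T$ a singular time if the flow does not extend smoothly over $T$. At a singular time $|Rm|$ is unbounded, by Hamilton \cite{Ha}, and $|Ric|$ is unbounded, by Sesum \cite{Se}. B.~Wang \cite{Wa} showed that both $\sup|Ric|$ and $\sqrt{\sup|Rm|\cdot\sup|R|}$ blow up at least at the type-I rate; see also \cite{CW}.

The scalar curvature alone detects the singular time for K\"ahler flows \cite{Zh}, for type-I singularities \cite{EMT,BD}, and, by the recent preprint \cite{O1}, in dimension four. According to \cite{O2}, it fails to do so in high dimensions. What remains true in all dimensions is the theorem of Bamler \cite{Ba0}: a flow with bounded scalar curvature converges away from a set of codimension four. In another direction, the work of Simon \cite{Si} implies that the flow extends if $g(t)$ converges uniformly on $X$ to a continuous metric.

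Each of these results assumes a bound on a region of space-time that contains the possible singularity. Here we ask whether a singularity can be detected from the metric it leaves behind. Let $\Omega\subset X$ be the open set of points which have a neighborhood where $|Rm|$ stays bounded as $t\to T$. On $\Omega$ the flow converges smoothly to a metric $g(T)$. We make no assumption on the size of $X\setminus\Omega$, on the behavior of the flow there, or on the metrics $g(t)$ with $t<T$. Our first theorem says that, if $\Omega$ is not empty, a singularity is always visible in $g(T)$ at the $C^0$ level.

\begin{theoremin}\label{t1}
There is a constant $\epsilon=\epsilon(m)>0$ with the following property. Let $\Omega_0$ be a connected component of $\Omega$, and let $Y^m$ be a closed manifold with a continuous Riemannian metric $\bar g$. Suppose there is a smooth map $\Phi:\Omega_0\to Y$ such that
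\begin{align*}
 (1+\epsilon)^{-1}g(T)\le\Phi^*\bar g\le(1+\epsilon)g(T).
\end{align*}
Then $\Omega=X$, and the flow extends smoothly over $T$.
\end{theoremin}

The manifold $Y$ need not be diffeomorphic to $X$, and $\epsilon$ does not depend on a non-collapsing constant. With $Y=X$ we can replace uniform convergence, in the consequence of \cite{Si} recalled above, by convergence almost everywhere along one sequence of times.

\begin{theoremin}\label{t2}
Suppose that $g(t_i)$ converges almost everywhere to a continuous Riemannian metric on $X$, for some sequence $t_i\to T$. Then the flow extends smoothly over $T$.
\end{theoremin}

If $g(T)$ is only uniformly equivalent to a smooth metric, we obtain a gap theorem for its curvature. For $x\in\Omega$, let $r(x)$ be the curvature scale of the flow at $(x,T)$, see Definition~\ref{d1}. Balls and integrals without a subscript refer to $g(T)$.

\begin{theoremin}\label{t3}
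Suppose $T$ is a singular time, $\Omega_0$ is a component of $\Omega$, $(Y^m,\bar g)$ is a smooth closed Riemannian manifold, and $\Phi:\Omega_0\to Y$ is a smooth map with $\Lambda^{-1}g(T)\le\Phi^*\bar g\le\Lambda g(T)$. Then $\inf_{\Omega_0}r=0$, and
\begin{align*}
 \sup_{B(x,r(x)/2)}|Rm|_{g(T)}\ge\eta_1 r(x)^{-2}
\end{align*}
whenever $x\in\Omega_0$ and $r(x)$ is small enough. Here $\eta_1=\eta_1(m,\Lambda)>0$. Moreover,
\begin{align*}
 \int_{\Omega_0}|Rm|^{\frac m2}\,dv=\infty,\qquad \int_{\Omega_0}|\nabla d\Phi|^m\,dv=\infty .
\end{align*}
\end{theoremin}

Thus, if $\Omega\ne\emptyset$ and $g(T)$ is uniformly equivalent to $g(0)$ on $\Omega$, the flow extends as soon as $g(T)\in W^{1,m}(\Omega)$ or $Rm_{g(T)}\in L^{m/2}(\Omega)$. These are the scale invariant exponents. The role of the final time is similar to its role in the regularity theorem of Escauriaza, Seregin and \v Sver\'ak \cite{ESS} for the Navier--Stokes equations, although we use no backward uniqueness theorem.

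For the scalar curvature we need no comparison metric.

\begin{theoremin}\label{t4}
For every $0<p<4$ there is a constant $\eta_2=\eta_2(m,A,p)>0$, where $A$ is the entropy constant of the flow, with the following property. Suppose that $R(x,T)\le\eta_2r(x)^{-2}$ whenever $x\in\Omega$ and $r(x)$ is small enough. Then $(\Omega,g(T))$ has finitely many components, each of finite diameter, and
\begin{align*}
 \int_\Omega|Rm|^{\frac p2}\,dv\le\int_\Omega r^{-p}\,dv<\infty .
\end{align*}
The hypothesis holds for every $p<4$ if the positive part of $R(\cdot,T)$ is bounded on $\Omega$, or lies in $L^{m/2}(\Omega)$.
\end{theoremin}

For flows with bounded scalar curvature on all of $X\times[0,T)$, this estimate is due to Bamler \cite{Ba0}. The final time slice of a general flow was studied by Fang and Li \cite{FL}; without a further hypothesis, singularities of codimension two have to be allowed.

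\begin{remarkin}
Our proofs depend on Bamler's compactness and structure theory \cite{Ba1,Ba2,Ba3}. The idea that small scalar curvature forces small Ricci curvature, through the evolution equation of $R$, is taken from \cite{Wa} and \cite{Ba3}. We apply it at a single regular point of the final slice, and use the resulting static limit to find large regions of $\Omega$ which were not known to be regular beforehand.
\end{remarkin}

\begin{remarkin}
Theorem~\ref{t3} falls short of a full final time version of Hamilton's theorem. We do not prove that the flow extends if $\Omega\ne\emptyset$ and $g(T)$ merely has bounded curvature. The obstacle is the possibility of flat blowup limits such as $\R^{m-4}\times\R^4/\Gamma$. We use the map $\Phi$ to exclude them.
\end{remarkin}

Section 2 fixes the notation and states the results we quote. Section 3 contains the estimates on the final time slice. In Section 4 we deduce the four theorems and a corollary on type-I singularities.

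\section{Preliminaries}

All flows live on closed connected manifolds of dimension $m\ge2$. Along the Ricci flow,
\begin{align}
 \Big(\frac{\partial}{\partial t}-\Delta\Big)R=2|Ric|^2. \label{eR}
\end{align}
In particular $R\ge-\frac{m}{2(t-t_0)}$ if the flow starts at time $t_0$. By Shi's estimates \cite{Shi}, the flow extends smoothly to $\Omega\times[0,T]$. We write $d$ for the length metric of $(\Omega,g(T))$, and $B(x,\rho)$ for its balls. Since $R$ is bounded below, $\Omega$ has finite volume.

\begin{definition}\label{d1}
For $x\in\Omega$, let $r(x)$ be the supremum of all $\rho\le\sqrt T$ such that $B(x,\rho)$ has compact closure in $\Omega$ and $|Rm|\le\rho^{-2}$ on $B(x,\rho)\times[T-\rho^2,T]$.

For $t<T$, let $r_{Rm}(x,t)$ be the supremum of all $\rho$ such that $|Rm|\le\rho^{-2}$ on $B_{g(t)}(x,\rho)\times[t-\rho^2,t+\rho^2]$, wherever the flow is defined.

For a possibly incomplete manifold $(P,h)$, let $r_h(y)$ be the supremum of all $\rho$ such that $B_h(y,\rho)$ has compact closure in $P$ and $|Rm|\le\rho^{-2}$ on it.
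\end{definition}

These functions are $1$-Lipschitz in space. For flows on $[-T,0)$ we use the same notation, with $0$ as the final time.

\begin{definition}
Let $K(x,t;y,s)=(4\pi\tau)^{-m/2}e^{-f(y,s)}$, $\tau=t-s$, be the conjugate heat kernel based at $(x,t)$. Put $d\nu_{x,t;s}=K(x,t;\cdot,s)\,dv_{g(s)}$, which is a probability measure. The Nash entropy is
\begin{align*}
 \N_{x,t}(\tau)=\int_X f\,d\nu_{x,t;t-\tau}-\frac m2 .
\end{align*}
An entropy constant of the flow is a number $A$ such that $\N_{x,t}(\tau)\ge-A$ for all $x$ and $0<\tau\le t<T$.
\end{definition}

An entropy constant exists by Perelman's monotonicity formula \cite{Pe}. It gives the non-collapsing estimate (c.f.\ \cite[Theorem 6.1]{Ba1})
\begin{align}
 \Vol B(x,\rho)\ge\kappa\rho^m\qquad\text{for } x\in\Omega,\ \rho\le r(x),\quad \kappa=\kappa(m,A)>0. \label{enc}
\end{align}

\begin{proposition}\label{pheat}
Suppose the flow exists on $[t-\tau,t]$ and satisfies $R\ge-\tau^{-1}$ there. There are positive constants $C$ and $\epsilon_0$, depending only on $m$, such that the following hold.
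\begin{enumerate}
\item[(a)] $\Vol_{g(t)}B_{g(t)}(x,\sqrt\tau)\le Ce^{\N_{x,t}(\tau)}\tau^{m/2}$ and $K(x,t;\cdot,t-\tau)\le Ce^{-\N_{x,t}(\tau)}\tau^{-m/2}$.
\item[(b)] If $\N_{x,t}(\tau)\ge-\epsilon_0$, then $|Rm|\le(\epsilon_0^2\tau)^{-1}$ on $B_{g(t)}(x,\epsilon_0\sqrt\tau)\times[t-\epsilon_0^2\tau,t]$.
\item[(c)] For every path $\gamma:[0,\tau]\to X$ with $\gamma(0)=x$,
\begin{align*}
 f(\gamma(\tau),t-\tau)\le\frac1{2\sqrt\tau}\int_0^\tau\sqrt\sigma\left(R(\gamma(\sigma),t-\sigma)+|\gamma'(\sigma)|^2_{g(t-\sigma)}\right)d\sigma .
\end{align*}
\end{enumerate}
\end{proposition}

Parts (a) and (b) are Theorems 8.1, 7.1 and 10.2 of \cite{Ba1}, and (c) is Corollary 9.5 of \cite{Pe}. The next proposition combines Perelman's pseudolocality theorem \cite[Theorem 10.3]{Pe}, applied on a smaller ball of almost Euclidean volume, with Shi's estimates.

\begin{proposition}\label{pforward}
Given $\rho,v>0$, there is $\delta=\delta(m,\rho,v)>0$ with the following property. Consider a flow defined on $[t-\rho^2,0)$, where $-\delta\le t<0$. Suppose $|Rm|\le\rho^{-2}$ on $B_{g(t)}(y,\rho)\times[t-\rho^2,t]$ and $\Vol_{g(t)}B_{g(t)}(y,\rho)\ge v$. Then $B_{g(t)}(y,\delta)\subset\Omega$, and $|\nabla^kRm|\le C(k,m,\rho,v)$ on $B_{g(t)}(y,\delta)\times[t,0]$.
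\end{proposition}

We use the following part of Bamler's structure theory. It is contained in Sections 2 and 15 of \cite{Ba3}, which build on \cite{Ba2}: the smooth convergence on a regular part of full measure, the description of static limits, the convergence of the curvature radius, and the integral bound for its inverse.

\begin{theorem}[Bamler]\label{tB}
Let $\{(X_i,g_i(t)),\,-T_i\le t\le t_i\}$ be Ricci flows with $T_i\to\infty$ and $t_i\to0$. Suppose that $\N_{x_i,t_i}(1)$ is bounded below, and write $\nu^i_t=\nu_{x_i,t_i;t}$. After passing to a subsequence, the following hold.
\begin{enumerate}
\item[(a)] For each $t<0$ there is $c>0$ such that $\nu^i_t\{r_{Rm}(\cdot,t)\ge c\}>\frac12$ for large $i$.
\item[(b)] Suppose also that $\int_{-\tau}^{t_i}\int|Ric|^2d\nu^i_t\,dt\to0$ for every $\tau>0$. Then there are a connected Ricci-flat manifold $(P^m,h)$, an exhaustion of $P$ by open sets $V_i$, and embeddings $\psi_i:V_i\to X_i$, with these properties.
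\begin{enumerate}
\item[(i)] $\psi_i^*g_i(t)\to h$ in $C^\infty_{loc}(P\times(-\infty,0))$.
\item[(ii)] For each $t<0$ there is a compact set $D\subset P$ with $\nu^i_t(\psi_i(D))>\frac12$ for large $i$.
\item[(iii)] Closed bounded sets in the metric completion $\bar P$ are compact, and $S=\bar P\setminus P$ has Hausdorff dimension at most $m-4$. For each bounded set $B\subset P$ and each $q<4$,
\begin{align}
 \Vol_h\{y\in B: r_h(y)\le s\}\le C(B,q)\,s^q,\qquad 0<s\le1. \label{ecodim}
\end{align}
\item[(iv)] There is $c_0>0$ such that, for all $y\in P$ and $t<0$,
\begin{align*}
 r_h(y)\ge c_0\limsup_{i\to\infty}\min\big\{r_{Rm}(\psi_i(y),t),\sqrt{|t|}\big\}.
\end{align*}
\end{enumerate}
\end{enumerate}
\end{theorem}

In \cite{Ba3} the convergence maps are defined on space-time, and the time vector fields converge under them. Restricting these maps to one time slice gives the maps $\psi_i$ above. Note that Theorem~\ref{tB} concerns negative times only.

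We finish this section with two elementary lemmas.

\begin{lemma}\label{linf}
If $T$ is a singular time, then $\inf_{\Omega_0}r=0$ for every component $\Omega_0$ of $\Omega$.
\end{lemma}

\begin{proof}
Otherwise $(\Omega_0,g(T))$ is complete. By (\ref{enc}) and the finiteness of its volume, it is compact. So it is open and closed in $X$, hence $\Omega_0=X$. Then $|Rm|$ is bounded and the flow extends.
\end{proof}

\begin{lemma}\label{llip}
Let $B$ be a ball of radius $\rho$ and center $y$ with compact closure in a Riemannian manifold $(P^m,h)$. Let $\Phi:B\to\R^m$ be smooth, with $\Lambda^{-1}h\le\Phi^*g_{\R^m}\le\Lambda h$. Then $\Vol B\ge c(m,\Lambda)\rho^m$, and $\Phi$ is $\sqrt\Lambda$-bi-Lipschitz on $B_h(y,\rho/\Lambda)$.
\end{lemma}

\begin{proof}
A straight segment from $\Phi(y)$ of length less than $\rho/\sqrt\Lambda$ lifts to $B$, since every partial lift has length bounded by a number less than $\rho$. These lifts define a $\sqrt\Lambda$-Lipschitz inverse branch of $\Phi$ on the Euclidean ball of radius $\rho/\sqrt\Lambda$. By uniqueness of lifts, its image contains $B_h(y,\rho/\Lambda)$. Both statements follow.
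\end{proof}

\section{Some estimates on the final time slice}

\subsection{Blowup at points of small scalar curvature.}

In this subsection, $\{(X_i,g_i(t)),\,-T_i\le t<0\}$ are Ricci flows with $T_i\to\infty$, and $\Omega_i$ are their regular sets at time $0$. We pass to subsequences freely.

\begin{lemma}\label{lstatic}
Suppose $t_i<0$, $t_i\to0$, $\N_{x_i,t_i}(1)$ is bounded below, and $\limsup R(x_i,t_i)\le0$. Then the conclusions of Theorem~\ref{tB}(b) hold. After shrinking the sets $V_i$, we have $\psi_i(V_i)\subset\Omega_i$ and
\begin{align}
 \psi_i^*g_i(t)\to h\quad\text{in } C^\infty_{loc}(P\times(-\infty,0]). \label{econv}
\end{align}
Moreover, there is $c_1>0$ such that, whenever $y_i\to y$ in $P$,
\begin{align}
 c_1\limsup_{i\to\infty}r(\psi_i(y_i))\le r_h(y)\le\liminf_{i\to\infty}r(\psi_i(y_i)). \label{escale}
\end{align}
\end{lemma}

\begin{proof}
Integrating (\ref{eR}) against the conjugate heat kernel gives
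\begin{align*}
 2\int_{-\tau}^{t_i}\int_{X_i}|Ric|^2\,d\nu^i_t\,dt=R(x_i,t_i)-\int_{X_i}R\,d\nu^i_{-\tau}\le R(x_i,t_i)+\frac{m}{2(T_i-\tau)} .
\end{align*}
So the left side tends to zero, and Theorem~\ref{tB}(b) applies.

Let $D\subset P$ be compact. By (i), there are $\rho,v>0$, depending only on $D$, such that for every fixed $t<0$ the curvature and volume hypotheses of Proposition~\ref{pforward} hold at all points of $\psi_i(D)$ when $i$ is large. Taking $t=-\delta(m,\rho,v)$, we see that $\psi_i(D)\subset\Omega_i$, and that all derivatives of curvature are uniformly bounded near $\psi_i(D)$ up to time $0$. Hence the metrics $\psi_i^*g_i(t)$ are bounded in every $C^k$ norm on $D\times[-1,0]$. Together with (i), this gives (\ref{econv}).

The second inequality in (\ref{escale}) follows from (\ref{econv}), applied on closed balls of radius less than $r_h(y)$. For the first one, suppose $r(\psi_i(y_i))>s$ along a subsequence. The metrics $g_i(t)$, $-s^2\le t\le0$, are then uniformly equivalent on $B(\psi_i(y_i),s)$. It follows that $r_{Rm}(\psi_i(y),-s^2/4)\ge c(m)s$ for large $i$ in this subsequence. Now apply (iv).
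\end{proof}

\begin{lemma}\label{lbase}
Suppose $x_i\in\Omega_i$, $r(x_i)=1$, $\Vol B(x_i,1)\ge v>0$, and $\limsup R(x_i,0)\le0$. Then Lemma~\ref{lstatic} applies for suitable times $t_i$, and there is a point $o\in P$ such that $d(\psi_i(o),x_i)<\frac14$ for large $i$.
\end{lemma}

\begin{proof}
By volume comparison, $\Vol B(x_i,\frac12)\ge c(m,v)$. Choose $t_i\in(-1/i,0)$ so close to $0$ that $R(x_i,t_i)\le R(x_i,0)+1/i$ and $\Vol_{g_i(t_i)}B_{g_i(t_i)}(x_i,1)\ge c/2$. Proposition~\ref{pheat}(a) bounds $\N_{x_i,t_i}(1)$ from below, so Lemma~\ref{lstatic} applies.

By Shi's estimates and the injectivity radius estimate of \cite{CGT}, there are cutoff functions $0\le\chi_i\le1$, supported in $B(x_i,\frac18)$, with $\chi_i(x_i)=1$ and $|\Delta_{g_i(t)}\chi_i|\le C$ for $-\frac12\le t\le0$. Since
\begin{align*}
 \frac{d}{dt}\int\chi_i\,d\nu^i_t=-\int\Delta\chi_i\,d\nu^i_t ,
\end{align*}
there is a fixed $t<0$ such that $\nu^i_t(B(x_i,\frac18))\ge\frac12$ for large $i$. By (ii), the ball $B(x_i,\frac18)$ contains a point $\psi_i(y_i)$, where $y_i$ lies in a fixed compact set. Let $o$ be the limit of a subsequence of $y_i$.
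\end{proof}

\subsection{Estimate the final curvature from below.}

\begin{theorem}\label{tkey}
There is a constant $\eta=\eta(m,\Lambda)>0$ with the following property. Let $x\in\Omega$ and $r=r(x)\le\eta\sqrt T$. Suppose there is a smooth map $\Phi:B(x,r/\eta)\to\R^m$ such that
\begin{align*}
 \Lambda^{-1}g(T)\le\Phi^*g_{\R^m}\le\Lambda g(T).
\end{align*}
Then $\displaystyle\sup_{B(x,r/2)}|Rm|_{g(T)}\ge\eta r^{-2}$.
\end{theorem}

The ball $B(x,r/\eta)$ is taken in $\Omega$, and is not assumed to have compact closure there.

\begin{proof}
Suppose the theorem fails for a sequence $\eta_i\to0$. After rescaling and translating time, we obtain flows on $[-T_i,0)$ with $T_i\to\infty$, points $x_i\in\Omega_i$ with $r(x_i)=1$, and maps $\Phi_i:B(x_i,1/\eta_i)\to\R^m$ as above, such that
\begin{align}
 \sup_{B(x_i,1/2)}|Rm|_{g_i(0)}\to0 . \label{eflat}
\end{align}
By Lemma~\ref{llip}, $\Vol B(x_i,1)\ge c(m,\Lambda)$. So Lemma~\ref{lbase} yields $(P,h)$, $\psi_i$ and $o$. Put $o_i=\psi_i(o)$. By (\ref{eflat}) and (\ref{econv}), $h$ is flat near $o$. Ricci-flat metrics are real analytic \cite{DK} and $P$ is connected, so $h$ is flat.

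\medskip\noindent\emph{Step 1. $P$ is simply connected.}

Every compact subset of $P$ is contained in a compact path connected set of finite intrinsic diameter which contains $o$. Hence its image under $\psi_i$ lies in $B(x_i,1/\eta_i)$ for large $i$. By Lemma~\ref{llip}, the maps $\Phi_i\circ\psi_i-\Phi_i(o_i)$ subconverge locally uniformly to a map $\iota:P\to\R^m$ which is locally $\sqrt\Lambda$-bi-Lipschitz. By invariance of domain, $\iota$ is a local homeomorphism. It extends to a Lipschitz map of $\bar P$. So $E=\iota(S)$ has Hausdorff dimension at most $m-4$.

Every rectifiable path in $\R^m\setminus E$ can be lifted through $\iota$, starting from any preimage of its initial point. Indeed, a lift over a half-open interval has finite length, so it has a limit in $\bar P$. This limit is not in $S$, because the path avoids $E$. Thus the lift can be continued.

Now let $\gamma$ be a loop in $P$. After a small homotopy, $\iota\circ\gamma$ is polygonal. Let $\mathcal C$ be the cone over $\iota\circ\gamma$ from a point of $\R^m$, a finite union of triangles. The difference set $E-\mathcal C$ has Hausdorff dimension at most $m-2$. So there are arbitrarily small vectors $a$ with $(\mathcal C+a)\cap E=\emptyset$. For small $a$, the loop $\iota\circ\gamma+a$ is the image of a loop $\gamma'$ freely homotopic to $\gamma$. From each point of $\gamma'$, lift the straight segment to the vertex of $\mathcal C+a$. By the monodromy theorem for local homeomorphisms, these lifts depend continuously on their initial points. Their endpoints lie in one discrete fiber of $\iota$, so they coincide. Hence $\gamma'$ is contractible.

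\medskip\noindent\emph{Step 2. The map $\exp_o$ embeds an open subset of $\R^m$ of full measure isometrically into $P$.}

Let $W\subset T_oP=\R^m$ be the domain of $\exp_o$. It is open and star-shaped. Since $P$ is flat, $\exp_o$ is a local isometry. By Step 1 there is a local isometry $\mathrm{dev}:P\to\R^m$. The composition $\mathrm{dev}\circ\exp_o$ is the restriction of a rigid motion, so $\exp_o$ is injective.

Fix $L>0$ and $0<\rho<r_h(o)$. Let $\Theta$ be the set of unit vectors $\theta$ whose geodesic ceases to exist at a time $\ell(\theta)\le L$. Then $\ell(\theta)\ge\rho$. For $s<\min\{\rho/2,1\}$ and $\ell(\theta)-s<u<\ell(\theta)$, we have $r_h(\exp_o(u\theta))\le s$. Using polar coordinates and (\ref{ecodim}) with $q=2$, we obtain
\begin{align*}
 |\Theta|\cdot s\,(\rho/2)^{m-1}\le\Vol_h\{y\in B_h(o,L):r_h(y)\le s\}\le Cs^2 .
\end{align*}
Letting $s\to0$ gives $|\Theta|=0$. So $\R^m\setminus W$ has measure zero.

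\medskip\noindent\emph{Step 3. For every $\tau>0$, $\liminf\N_{o_i,t_i}(\tau)\ge0$.}

Let $K_i=K(o_i,t_i;\cdot,t_i-\tau)=(4\pi\tau)^{-m/2}e^{-f_i}$. Put $u_i=K_i\circ\psi_i\circ\exp_o$ and $G(w)=(4\pi\tau)^{-m/2}e^{-|w|^2/4\tau}$. Apply Proposition~\ref{pheat}(c) to the paths $\sigma\mapsto\psi_i(\exp_o(\sqrt{\sigma/\tau}\,w))$. By (\ref{econv}) we get
\begin{align*}
 u_i\ge(1-o(1))\,G\qquad\text{locally uniformly on } W .
\end{align*}
On the other hand, $\psi_i\circ\exp_o$ is injective, its Jacobian tends to $1$, and $K_i$ has mass $1$. So $\limsup\int_{W'}u_i\,dw\le1$ for every compact $W'\subset W$. By Step 2, $\int_WG\,dw=1$. It follows that $u_i\to G$ in $L^1_{loc}(W)$.

The volume of $B_{g_i(t_i)}(o_i,\sqrt\tau)$ is bounded below, by (\ref{econv}). Therefore Proposition~\ref{pheat}(a) gives $f_i\ge-C$, where $C$ is independent of $i$. Every subsequence of $u_i$ has a further subsequence converging almost everywhere, so Fatou's lemma gives
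\begin{align*}
 \liminf_{i\to\infty}\int_{X_i}(f_i+C)K_i\,dv\ge\int_W\Big(\frac{|w|^2}{4\tau}+C\Big)G\,dw=\frac m2+C .
\end{align*}
This proves Step 3.

\medskip\noindent\emph{Step 4. Contradiction.}

Since $\tau$ is arbitrary, Step 3 and Proposition~\ref{pheat}(b) imply that $|Rm|\to0$ uniformly on $B_{g_i(t_i)}(o_i,10)\times[t_i-10,t_i]$. By volume comparison, the unit balls centered in $B_{g_i(t_i)}(o_i,8)$ have volume bounded below. Proposition~\ref{pforward} then shows that $B_{g_i(t_i)}(o_i,8)\subset\Omega_i$, and that $\partial_tg_i$ and $\partial_tRm$ are uniformly bounded on this ball for $t\in[t_i,0]$. As $t_i\to0$, the curvature tends to zero on $B_{g_i(t_i)}(o_i,8)\times[-9,0]$. Moreover, the ratio of $g_i(0)$ and $g_i(t_i)$ tends to $1$ on this ball. Since $d(o_i,x_i)<\frac14$, we obtain $r(x_i)\ge2$ for large $i$. This contradicts $r(x_i)=1$.
\end{proof}

\subsection{Estimate the curvature scale by the final scalar curvature.}

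\begin{definition}
A point $x\in\Omega$ is called $\eta$-static if $r(x)\le\eta\sqrt T$ and $R(x,T)\le\eta\,r(x)^{-2}$.
\end{definition}

In the next two lemmas, $A$ is an entropy constant of the flow. The first one shows that from a static point one can always move to a point of larger curvature scale.

\begin{lemma}\label{lgrow}
There is a constant $L=L(m,A)\ge2$ with the following property. If $x$ is $L^{-1}$-static, then there is a path in $\Omega$ of length at most $Lr(x)$, along which $r\ge r(x)/L$, from $x$ to a point where $r=2r(x)$.
\end{lemma}

\begin{proof}
Suppose the lemma fails for a sequence $L_i\to\infty$, and rescale so that $r(x_i)=1$. By (\ref{enc}), Lemma~\ref{lbase} applies. It suffices to find $y\in P$ with $r_h(y)>2$. Indeed, we can then join $x_i$ to $\psi_i(o)$ inside $B(x_i,\frac14)$, and follow the image of a fixed path from $o$ to $y$. By (\ref{escale}), $r$ is bounded below along this path and exceeds $2$ at its end. An initial segment of it contradicts the choice of $x_i$.

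Suppose instead that $r_h\le2$ on $P$. Let $C_1=2/c_0+1$. By (ii) and (iv) of Theorem~\ref{tB}, for each $\tau>C_1^2$ we have
\begin{align}
 \nu^i_{-\tau}\{r_{Rm}(\cdot,-\tau)\le C_1\}>\tfrac12 \label{ethin}
\end{align}
when $i$ is large. Choose $\tau_i\to\infty$ so slowly that (\ref{ethin}) holds for $\tau=\tau_i$ and $T_i/\tau_i\to\infty$. Since $\N_{x_i,t_i}(\tau_i)\ge-A$, we can apply Theorem~\ref{tB}(a) to the flows $\tau_i^{-1}g_i(\tau_it)$. Along a subsequence we obtain
\begin{align*}
 \nu^i_{-\tau_i}\{r_{Rm}(\cdot,-\tau_i)\ge c\sqrt{\tau_i}\}>\tfrac12 .
\end{align*}
For large $i$ the two sets are disjoint, which is impossible.
\end{proof}

\begin{lemma}\label{lcount}
Given $p<4$ and $L'\ge2$, there are $\eta>0$ and $J\in\mathbb N$, depending only on $m,A,p,L'$, with the following property. If $x$ is $\eta$-static, then there is $j\in\{1,\dots,J\}$ for which the following holds, with $\rho=2^{-j}r(x)$.

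Let $F\subset\{r=\rho\}$ be a $\frac\rho2$-separated set. Suppose each point of $F$ is joined to $x$ by a path of length at most $L'r(x)$ along which $r\ge\rho/L'$. Then $\#F\le2^{j(m-p)}$.
\end{lemma}

\begin{proof}
Suppose the lemma fails for $\eta_i\to0$ and $J_i\to\infty$. Rescale so that $r(x_i)=1$, and apply Lemma~\ref{lbase}. Fix $q\in(p,4)$ with $q>0$. Fix also $j$, and put $s=2^{-j}$. For large $i$ there is a set $F_i$ as in the statement, with $\#F_i>s^{p-m}$.

The balls $B(y,s/4)$, $y\in F_i$, are disjoint. Each of their points can be joined to $\psi_i(o)$ by a path of length at most $L'+1$ along which $r\ge s/L'$. We claim that, for large $i$, all such paths stay in the image of the compact set
\begin{align*}
 D=\Big\{y\in P: d_h(o,y)\le L'+2,\ r_h(y)\ge\frac{c_1s}{2L'}\Big\}.
\end{align*}
Otherwise, let $\psi_i(y_i)$ be a first exit point, with $y_i\to y\in\partial D$. The bound on the length gives $d_h(o,y)\le L'+1$, and (\ref{escale}) gives $r_h(y)\ge c_1s/L'$. So $y$ is an interior point of $D$, a contradiction. The same inequality shows that $o$ is an interior point of $D$.

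On the balls $B(y,s/4)$ we have $r\le5s/4$. By (\ref{escale}), their preimages lie in $\{r_h\le2s\}$ for large $i$. Now (\ref{enc}) and (\ref{ecodim}) yield
\begin{align*}
 s^{p-m}\cdot\kappa(s/4)^m\le2\Vol_h\{y\in B_h(o,L'+3):r_h(y)\le2s\}\le Cs^q,
\end{align*}
where $C$ does not depend on $j$. This is false when $j$ is large.
\end{proof}

\section{Applications of the estimates}

\begin{proof}[Proof of Theorem~\ref{t1}]
Suppose the theorem fails for a sequence $\epsilon_i\to0$. Then the $i$-th flow is singular at its final time. By Lemma~\ref{linf}, its component $\Omega_0$ contains points of arbitrarily small curvature scale. The $i$-th target is compact and its metric is continuous. So we can choose $x_i\in\Omega_0$ with $r_i=r(x_i)$ so small that $i\,r_i$ is less than the square root of the final time, and $\Phi_i(B(x_i,i\,r_i))$ lies in a chart where the target metric is within a factor $1+1/i$ of the Euclidean metric.

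Rescale the flow and the chart so that $r_i=1$. Theorem~\ref{tkey}, with $\Lambda=2$, gives
\begin{align}
 \sup_{B(x_i,1/2)}|Rm|\ge\eta(m,2)>0 \label{elower}
\end{align}
for large $i$. By Shi's estimates, Lemma~\ref{llip} and \cite{CGT}, the balls $B(x_i,\frac34)$ subconverge smoothly on compact subsets to a Riemannian ball $B_\infty$. By Lemma~\ref{llip} again, the maps $\Phi_i-\Phi_i(x_i)$ subconverge to a map $B_\infty\to\R^m$ which locally preserves distances. By the Myers--Steenrod theorem it is a smooth local isometry. So $B_\infty$ is flat, which contradicts (\ref{elower}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
On $\Omega$, the metric $g(T)$ coincides with the continuous limit metric. By Theorem~\ref{t1}, applied to the inclusion, it suffices to show that $\Omega\ne\emptyset$.

By Fatou's lemma, $\liminf\Vol(X,g(t_i))>0$. We have $R\ge-C$ and $\frac d{dt}\Vol=-\int R\,dv$. So $e^{-Ct}\Vol(X,g(t))$ is nonincreasing, and the volume has a positive lower bound on $[0,T)$. We also have $\int_0^T\int_X|R|\,dv\,dt<\infty$. Hence there are $s_i\to T$ and $x_i\in X$ such that
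\begin{align*}
 a_i=(T-s_i)\,|R|(x_i,s_i)\to0 .
\end{align*}
Put $b_i=\max\{\sqrt{a_i},\sqrt{T-s_i}\}$ and $\rho_i^2=(T-s_i)/b_i$. Then $\rho_i\to0$ and $\rho_i^2|R|(x_i,s_i)\le\sqrt{a_i}$. So Lemma~\ref{lstatic} applies to the flows $\rho_i^{-2}g(T+\rho_i^2t)$, based at $(x_i,-b_i)$. It shows that $\Omega$ contains $\psi_i(V_i)$, which is not empty for large $i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t3}]
Let $\eta_1=\eta(m,2\Lambda)$. If $r(x)$ is small, then $\Phi(B(x,r(x)/\eta_1))$ lies in a normal chart of $\bar g$ centered at $\Phi(x)$, where $\bar g$ is within a factor $2$ of the Euclidean metric. So the curvature gap follows from Theorem~\ref{tkey}.

By Lemma~\ref{linf}, there are $x_i\in\Omega_0$ with $r_i=r(x_i)\to0$. The volume of $B(x_i,r_i)$ tends to zero. Hence, if one of the two integrals in the theorem is finite, the corresponding integral over $B(x_i,r_i)$ tends to zero. Both integrals are unchanged when $g(T)$ and $\bar g$ are multiplied by $r_i^{-2}$. As in the proof of Theorem~\ref{t1}, the rescaled balls $B(x_i,\frac34r_i)$ subconverge smoothly to a ball $B_\infty$, and the rescaled maps subconverge to a locally bi-Lipschitz map $\Phi_\infty:B_\infty\to\R^m$. The curvature gap shows that $B_\infty$ is not flat.

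If the first integral is finite, then $Rm=0$ on $B_\infty$. If the second is finite, then $\nabla d\Phi_\infty=0$ in the sense of distributions, since the Christoffel symbols of the rescaled target tend to zero. In this case the components of $d\Phi_\infty$ form a parallel coframe, so again $B_\infty$ is flat. Both cases are impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t4}]
Fix $p'\in(p,4)$. Let $L$ be the constant of Lemma~\ref{lgrow}. Let $\eta$ and $J$ be the constants of Lemma~\ref{lcount} for $p'$ and $L'=L+1$. Put $\eta_2=\min\{\eta,L^{-1}\}$. Choose $\rho_0>0$ such that every point with $r\le\rho_0$ is $\eta_2$-static, and put $\rho_k=2^{-k}\rho_0$. Let $F_k$ be a maximal $\frac{\rho_k}2$-separated subset of $\{r=\rho_k\}$. It is finite, by (\ref{enc}).

Let $k\ge1$ and $y\in F_k$. By Lemma~\ref{lgrow} and the maximality of $F_{k-1}$, the point $y$ is joined to some point of $F_{k-1}$ by a path of length at most $L'\rho_k$ along which $r\ge\rho_k/L$. Choose one such point and call it the parent of $y$. Then a point $x\in F_k$ is joined to each of its descendants in $F_{k+j}$ by a path of length at most $L'\rho_k$ along which $r\ge\rho_{k+j}/L$.

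We need a standard consequence of volume comparison. The set of points which can be reached from a given point by paths of length at most $a\rho$, along which $r\ge\rho/a$, has volume at most $C(m,a)\rho^m$. To see this, cover the set by successive generations of balls of radius $\rho/8a$, on which the curvature is bounded. Together with (\ref{enc}), this shows that each point has at most $C(m,A)$ children.

We claim that, for all $k,l\ge0$, each $x\in F_k$ has at most $C_02^{l(m-p')}$ descendants in $F_{k+l}$. Choose $C_0$ so that this holds for $l\le J$. If $l>J$, then Lemma~\ref{lcount} gives $j\in\{1,\dots,J\}$ such that $x$ has at most $2^{j(m-p')}$ descendants in $F_{k+j}$. Applying the claim for $l-j$ to each of them proves it for $l$. Therefore
\begin{align*}
 \#F_k\le C_0\,2^{k(m-p')}\,\#F_0 .
\end{align*}
By Lemma~\ref{lgrow}, each point with $\rho_{k+1}<r\le\rho_k$ is joined to a point of $F_k$ by a path of length at most $L'\rho_k$ along which $r\ge\rho_k/2L$. It follows that
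\begin{align*}
 \Vol\{\rho_{k+1}<r\le\rho_k\}\le C\rho_k^m\,\#F_k\le C'\,2^{-kp'} .
\end{align*}
Since $p<p'$ and $\Omega$ has finite volume, we obtain $\int_\Omega r^{-p}\,dv<\infty$. Clearly $|Rm|\le r^{-2}$.

By (\ref{enc}), the set $\{r\ge\rho_0\}$ is covered by finitely many balls of radius $\rho_0/2$. Every point of $\Omega$ lies within distance $3L'\rho_0$ of this set. So $\Omega$ has finitely many components, each of finite diameter.

Finally, the hypothesis clearly holds if $R(\cdot,T)$ is bounded above. If it fails, then there are $x_i\in\Omega$ with $r(x_i)\to0$ and $R(x_i,T)\ge\eta_2r(x_i)^{-2}$. By Shi's estimates and (\ref{enc}), the integrals of $(R^+)^{m/2}$ over $B(x_i,r(x_i))$ have a positive lower bound. The volumes of these balls tend to zero, so $R^+\notin L^{m/2}(\Omega)$.
\end{proof}

For type-I singularities, a static limit can have no singular points. In this case we obtain a final time counterpart of the scalar curvature blowup in \cite{EMT,Wa}, with no comparison metric.

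\begin{corollary}
Suppose $T$ is a singular time, $\sup_X|Rm|_{g(t)}\le C/(T-t)$, and $\Omega\ne\emptyset$. Then there is $c>0$ such that
\begin{align*}
 R(x,T)\ge c\,r(x)^{-2}\ge c\,|Rm|(x,T)
\end{align*}
whenever $x\in\Omega$ and $r(x)$ is small enough. Moreover, $\int_\Omega|R|^{m/2}\,dv=\infty$.
\end{corollary}

\begin{proof}
Otherwise there are $x_i\in\Omega$ with $r(x_i)\to0$ and $\limsup r(x_i)^2R(x_i,T)\le0$. Rescale so that $r(x_i)=1$, and apply Lemma~\ref{lbase}. The type-I bound gives $r_{Rm}(\cdot,t)\ge c'\sqrt{|t|}$ on the rescaled flows. Letting $t\to-\infty$ in (iv) of Theorem~\ref{tB}, we find $r_h(o)=\infty$. But $r(\psi_i(o))\le\frac54$, which contradicts (\ref{escale}). The last statement follows from Lemma~\ref{linf}, as at the end of the preceding proof.
\end{proof}

\end{document}
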